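# The Boltzmann equation outside a moving, heated body: time-periodic flows and their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boltzmann equation with cutoff hard potentials outside a diffusely reflecting body in $\mathbb R^3$. The body need not be convex. It may translate, rotate and deform slowly, with displacements of any size, and its temperature may vary slightly in space and time. We prove that there is exactly one small solution defined for all times. It is nonnegative, it is time-periodic when the data are, and it attracts all small solutions at the $L^p$–$L^q$ rates of the heat semigroup. In general it does not belong to $L^3$. The far field is treated by the endpoint Besov method that Deguchi used for the Navier–Stokes–Fourier system in the whole space. The moving wall is treated by a kinetic Hardy inequality and a renewal argument.

## 1. Introduction

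### 1.1 The problem

Write $D=\partial_t+v\cdot\nabla_x$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. Let $Q$ be the Boltzmann collision operator with kernel $|v-v_*|^\gamma b_0(\cos\vartheta)$, where $0\le\gamma\le1$ and $0<b_0(y)\le C|y|$ for $y\neq0$. Hard spheres are included.

The gas fills $\Omega_t=\{x:\xi(t,x)>0\}$. The wall $\Sigma=\{\xi=0\}\subset\mathbb R\times\mathbb R^3$ has a prescribed velocity $u_w$ and temperature $\theta_w$, both Borel functions. For some $\Lambda\ge1$, some $\delta\ge0$ and some $C^1$ curve $X(t)$ we assume:

**(H1)** $\|\xi\|_{C^2(\mathbb R\times\mathbb R^3)}\le\Lambda$ and $|\xi|+|\nabla_x\xi|\ge1/\Lambda$. Moreover $\xi=1$ for $|x-X(t)|\ge\Lambda$, and each $\Omega_t$ is connected.

**(H2)** $\partial_t\xi+u_w\cdot\nabla_x\xi=0$ on $\Sigma$, and $|\partial_t\xi|,\ |X'|,\ |u_w|,\ |\theta_w-1|\le\delta$.

These hypotheses hold, for example, for any bounded $C^2$ body with connected complement in slow rigid motion with bounded acceleration.

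On $\Sigma$ put
$$\mathbf n=-\frac{\nabla_x\xi}{|\nabla_x\xi|},\qquad \sigma=(v-u_w)\cdot\mathbf n,\qquad \mu_w=\frac1{2\pi\theta_w^2}e^{-|v-u_w|^2/(2\theta_w)}.$$
The problem is
$$DF=Q(F,F)\ \text{ in }\Omega_t,\qquad F|_{\sigma<0}=\mu_w\int_{\sigma>0}F\sigma\,dv\ \text{ on }\Sigma,\qquad F\to\mu\ \text{ at infinity}.\tag{1.1}$$
We write $F=\mu+\sqrt\mu f$. Solutions are mild solutions, defined in §2.2. The condition at infinity is expressed by the function spaces below.

### 1.2 Previous results

*Steady exterior flows.* Ukai and Asano [1] constructed steady flows past a fixed convex obstacle and proved their stability. Ukai, Yang and Zhao [2] extended the existence theory to more general boundary conditions and to a small temperature difference. Xia [3] proved stability with a temperature difference. Maslova [4] treated inflow conditions.

For a general $C^2$ obstacle with isothermal diffuse reflection, Esposito, Guo and Marra [5] constructed the steady flow and justified its hydrodynamic limit. Their proof rests on an $L^3$ bound that requires a nonzero velocity at infinity. Jung [6] and Guo and Jung [7] justified the unsteady diffusive expansion outside a fixed obstacle. With a passing flow, this was done on finite time intervals.

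*Time-dependent walls.* Duan, Wang and Zhang [8] treated a time-periodic wall temperature in a fixed bounded domain. Duan and Zhang [9] treated an oscillating plate, and Chang, Duan and Liu [10] a free piston, both in a one-dimensional slab.

*Time-periodic flows without boundary.* Deguchi [11], building on Yamazaki [12], solved the time-periodic problem for the Navier–Stokes–Fourier system in $\mathbb R^3$. Kinetic results in the whole space followed [13–15].

### 1.3 Results

Let $\Delta_0$ be the Fourier projection onto $|k|\ge1$. For integers $j<0$, let $\Delta_j$ be the projection onto $2^j\le|k|<2^{j+1}$. For $s<3/2$, let $\mathcal B^s$ consist of the tempered distributions $u$ with $\hat u\in L^1_{\rm loc}$ and
$$\|u\|_{\mathcal B^s}=\sup_{j\le0}2^{js}\|\Delta_ju\|_{L^2}<\infty .$$
This is $\dot B^s_{2,\infty}$ at low frequencies and $L^2$ at high frequencies. The spaces increase with $s$, and $\mathcal B^{1/2}$ contains $\langle x\rangle^{-1}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

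For $f(x,v)$, extended by zero into the body, set
$$|f|_i=\sup_{x,v}\langle v\rangle^i|f|,\qquad \|f\|_s=\sup_v\langle v\rangle^3\|f(\cdot,v)\|_{\mathcal B^s},\qquad \|f\|_{\mathcal L^p}=\sup_v\langle v\rangle^3\|f(\cdot,v)\|_{L^p},$$
and $\|f\|_{\mathcal X}=|f|_4+\|f\|_{1/2}$. Constants may depend on $\Lambda$ and on the collision kernel.

**Theorem 1 (existence and uniqueness).** There are $\delta_0,\varepsilon_0,C>0$ such that the following holds under (H1) and (H2) with $\delta\le\delta_0$.

(a) Problem (1.1) has exactly one solution $f_*$ for $t\in\mathbb R$ with $\sup_t\|f_*(t)\|_{\mathcal X}\le\varepsilon_0$. It satisfies $\sup_t\|f_*(t)\|_{\mathcal X}\le C\delta$ and $\mu+\sqrt\mu f_*\ge0$.

(b) Suppose the gas region and the wall data are invariant under a map $(t,x,v)\mapsto(t+T,Ox+Y,Ov)$ with $O$ orthogonal. Then so is $f_*$. In particular, $T$-periodic data give a $T$-periodic solution.

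**Theorem 2 (stability).** Fix $q_*\in(3,\infty)$. There is $\delta_1=\delta_1(q_*)>0$ such that, if $\delta+\|f_0\|_{\mathcal X}\le\delta_1$, then (1.1) has exactly one solution for $t\ge0$ with $f(0)=f_0$ and $\sup_t\|f(t)\|_{\mathcal X}\le\varepsilon_0$. If $F(0)\ge0$, then $F\ge0$.

Put $h=f-f_*$ and
$$E_p=|h(0)|_4+\|h(0)\|_{\mathcal L^p}\quad(1\le p\le2),\qquad E_3=\|h(0)\|_{\mathcal X}.$$
Then for $p\in[1,2]\cup\{3\}$, $q\ge2$ and $p<q<q_*$,
$$\|h(t)\|_{\mathcal L^q}\le C_{p,q,q_*}E_p(1+t)^{-\frac32(\frac1p-\frac1q)},\qquad |h(t)|_4\le C_{q_*}E_p(1+t)^{-\frac32(\frac1p-\frac1{q_*})}.$$

No smallness in $\mathcal L^p$ is required.

By (2.7) below, Theorem 1 gives $\int_{|x-X(t)|<R}\int f_*^2\,dv\,dx\le C\delta^2R$ for $R\ge1$. This is decay like $1/|x|$ in mean square, and it cannot be improved.

**Theorem 3 (sharpness).** Let a nonempty body be at rest, with $u_w=0$ and constant temperature $\theta_w=1\pm\delta$. If $\delta>0$ is small enough, then
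$$\liminf_{R\to\infty}\frac1R\int_{R<|x|<2R}\int f_*^2\,dv\,dx>0 .$$
In particular $f_*$ belongs neither to $L^2_{x,v}$ nor to $L^3_x(L^2_v)$.

**What is new.** To my knowledge, the following consequences were not known.

1. Stable time-periodic Boltzmann flows exist in exterior domains. This holds for a fixed body with periodic temperature, and also for vibrating, periodically deforming or rotating bodies. No axial symmetry is needed.
2. Steady flows around an arbitrary $C^2$ obstacle with non-isothermal diffuse reflection exist and are asymptotically stable, with rates. The bounds are uniform in the small velocity at infinity, including zero. To see this, apply Theorem 1(b) to a uniformly translating body.
3. The kinetic version of Finn's starting problem (see [16] for Navier–Stokes) has a positive answer. If a body is accelerated from rest to a small constant velocity, the gas converges to the steady flow. This is Theorem 2 with $p=3$.

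The Knudsen number is arbitrary but fixed. Unlike [5–7], we do not study the hydrodynamic limit.

### 1.4 Method

We take the following scheme from [11, 12]. The solution is measured in $\dot B^{1/2}_{2,\infty}$, the quadratic term is given divergence structure, and the Duhamel integral is estimated one dyadic block at a time. The periodic solution is then a limit of solutions of initial value problems. Deguchi obtains the divergence structure from a modified energy variable. Here it comes from the collision invariants.

The main new work is to carry this scheme past a moving wall, where neither the Fourier transform nor a semigroup is available. This is done in §5 and §6.

## 2. Preliminaries

### 2.1 The collision operator

The equation for $f$ is $(D+L)f=\Gamma(f,f)$. Here $L=\nu-K$ with $\nu\sim\langle v\rangle^\gamma$, and $\Gamma=\Gamma^+-\Gamma^-$ is the symmetric bilinear form of $\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu f)$. Put $|\Gamma|=\Gamma^++\Gamma^-$.

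Let $P$ be the orthogonal projection in $L^2_v$ onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. We use the following classical facts [17, 18]. The operator $L$ is self-adjoint, $\langle Lf,f\rangle\ge c\|(I-P)f\|_{L^2_v}^2$, and $P\Gamma=0$. The operator $K$ is bounded on $L^2_v$. For $i\ge0$,
$$\sup_v\|K(v,\cdot)\|_{L^2}<\infty,\qquad \int|K(v,v')|\langle v'\rangle^{-i}dv'\lesssim\langle v\rangle^{-i-1},\tag{2.1}$$
$$|\Gamma|(\langle\cdot\rangle^{-i},\langle\cdot\rangle^{-i})\lesssim\nu\langle v\rangle^{-i}.\tag{2.2}$$
The kernel of $\Gamma^+(\sqrt\mu,\cdot)$ also satisfies (2.1).

The spectral analysis of Ellis–Pinsky and Ukai [17–19] applies to $\hat S(t,k)=e^{-t(L+iv\cdot k)}$. In the operator norm of $L^2_v$ it gives
$$\|\hat S(t,k)\|\lesssim e^{-ct\min(|k|^2,1)},\qquad \|\hat S(t,k)(I-P)\|\lesssim|k|e^{-ct|k|^2}+e^{-ct}\quad(|k|\le1).\tag{2.3}$$

### 2.2 Mild solutions

Put $m=\mu_w/\sqrt\mu$ and $z[f]=\int_{\sigma>0}f\sqrt\mu\,\sigma\,dv$. The wall condition becomes $f=mz[f]+r_w$, where $r_w=mz[\sqrt\mu]-\sqrt\mu$. For small $\delta$,
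$$|m-\sqrt{2\pi\mu}|+|r_w|\lesssim\delta e^{-|v|^2/8}.\tag{2.4}$$

Let $\mathcal D=\{\xi>0\}$. We work with Borel functions defined everywhere on $\mathcal D\times\mathbb R^3$ and at wall points with $\sigma>0$. Suprema include these wall points. Let $t_b=\inf\{\tau>0:\xi(t-\tau,x-\tau v)=0\}$.

A *mild solution* of $(D+\nu)f=G$, with initial value $f_0$ and wall source $r$, is a function satisfying
$$\begin{aligned}f(t,x,v)={}&\mathbf 1_{t_b>t}\,e^{-\nu t}f_0(x-tv,v)+\int_0^{t\wedge t_b}e^{-\nu\tau}G(t-\tau,x-\tau v,v)\,d\tau\\&+\mathbf 1_{t_b\le t}\,e^{-\nu t_b}(mz[f]+r)(t-t_b,x-t_bv,v).\end{aligned}\tag{2.5}$$
For $(D+L)f=g$ we take $G=Kf+g$. A solution for $t\in\mathbb R$ is a function that is a mild solution from every initial time.

Mild solutions are absolutely continuous along characteristics. For fixed $v$, the $C^1$ map $\Sigma\ni(t,x)\mapsto y=x-tv$ satisfies $dy=|\sigma|\,dS\,dt$. By the area formula, almost every characteristic meets $\Sigma$ only transversally. Integration along characteristics therefore gives Green's formula
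$$\Big[\int_{\Omega_t}\!\int\phi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\partial\Omega_t}\!\int\phi\,\sigma=\int_{t_1}^{t_2}\!\!\int_{\Omega_t}\!\int D\phi$$
whenever $\phi$ is absolutely continuous along characteristics and the integrals converge absolutely.

Cauchy–Schwarz gives $z[f]^2\le((2\pi)^{-1/2}+C\delta)\int_{\sigma>0}f^2\sigma\,dv$. By (2.4), $\int_{\sigma<0}m^2|\sigma|\,dv\le\sqrt{2\pi}+C\delta$. Hence the condition $f=mz[f]+r$ implies
$$\int f^2\sigma\,dv\ge-C\big(\delta|f|_4^2+|f|_4|r|_4+|r|_4^2\big).\tag{2.6}$$

Finally, $\partial\Omega_t$ has area at most $C$, and $\{0<\xi(t,\cdot)\le2\eta\}$ has volume at most $C\eta$ for $\eta\le1/(4\Lambda)$. Indeed, by (H1) these sets are covered by boundedly many cubes, on each of which some $|\partial_{x_i}\xi|$ is bounded below.

### 2.3 Products

The bound $\|u\|_{\mathcal B^s}\le A$ is equivalent to $|\langle u,\phi\rangle|\le A\sum_j2^{-js}\|\Delta_j\phi\|_{L^2}$ for all Schwartz functions $\phi$. Thus Minkowski's inequality holds in $\mathcal B^s$, and bounds pass to distributional limits.

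For fixed $j\le0$ write $u_<=\sum_{i\le j-3}\Delta_iu$ and $u_>=u-u_<$. For $0<s<3/2$, Bernstein's inequality gives
$$\|u_<\|_{L^\infty}\lesssim_s2^{j(3/2-s)}\|u\|_{\mathcal B^s},\qquad\|u_>\|_{L^2}\lesssim_s2^{-js}\|u\|_{\mathcal B^s}.\tag{2.7}$$
It also gives $\mathcal X\subset\mathcal L^q$ for $q>3$.

**Lemma 4.** We have $|\nu^{-1}\Gamma(f,h)|_4\lesssim|f|_4|h|_4$. For $0<s<3/2$,
$$\|\nu^{-1}\Gamma(f,h)\|_{s-1}\lesssim_s\|f\|_{\mathcal X}\|h\|_s .$$

*Proof.* The first bound is (2.2). For the second, let $u$ and $w$ have norm one in $\mathcal B^{1/2}\cap L^\infty$ and $\mathcal B^s$ respectively.

The Fourier transform of $u_<w_<$ is integrable, and $\Delta_j(u_<w_<)=0$. By (2.7),
$$\|u_<w_>\|_{L^2}+\|u_>w_<\|_{L^2}\lesssim2^{j(1-s)}.$$
For $j<0$ we have $\|\Delta_j(u_>w_>)\|_{L^2}\lesssim2^{3j/2}\|u_>\|_{L^2}\|w_>\|_{L^2}\lesssim2^{j(1-s)}$. For $j=0$ use $\|u_>\|_{L^\infty}\|w_>\|_{L^2}\lesssim1$ instead.

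Thus $\|uw\|_{\mathcal B^{s-1}}\lesssim1$. Apply this inside the collision integral and use (2.2) with $i=3$. ∎

## 3. The supremum estimate

Let $\lambda=\frac14\inf\nu$ and $e_\lambda(t)=e^{-\lambda t}$. For $a(t)\ge0$ define
$$a^*(t)=\sup_{0\le\tau\le t}e^{-\lambda(t-\tau)}a(\tau).$$
Convolutions in time are taken over $[0,t]$. Let $\mathcal N(f)$ be the norm of $x\mapsto\|f(x,\cdot)\|_{L^2_v}$ in $L^2+L^\infty$.

The next lemma is a version of the $L^2$–$L^\infty$ argument of Vidav and Guo [20].

**Lemma 5.** Let $\delta$ be small, and suppose that $d(t)=e^{-\lambda t}|f_0|_4+|\nu^{-1}g|_4^*+|r|_4^*$ is finite for all $t$. Then $(D+L)f=g$ has a unique mild solution with data $f_0,r$ and with $|f|_4$ locally bounded in time. It satisfies
$$|f|_4^*\lesssim d+e_\lambda*\mathcal N(f).$$
The same holds when there is no body.

*Proof. Step 1: the damped problem.* Write (2.5) as $f=f^\circ+\mathcal Ez[f]$, where
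$$\mathcal Ez=\mathbf 1_{t_b\le t}\,e^{-\nu t_b}(mz)(t-t_b,x-t_bv,v).$$
On the wall $D\xi=-\sigma|\nabla_x\xi|$. Taylor's formula and (H1) therefore give $t_b\ge c\sigma/\langle v\rangle^2$ at wall points with $\sigma>0$. Write $|z|$ for the supremum over $\partial\Omega_t$. By (2.4),
$$|z[\mathcal Ez]|^*\le\Big(\sqrt{2\pi}\int_{v_1>0}e^{-c\lambda v_1/\langle v\rangle^2}\mu\,v_1\,dv+C\delta\Big)|z|^* .$$
Since $\sqrt{2\pi}\int_{v_1>0}\mu v_1\,dv=1$, the constant is less than $1$ for small $\delta$. So $z=z[f^\circ]+z[\mathcal Ez]$ is uniquely solvable, with $|z|^*\lesssim|z[f^\circ]|^*$. It follows that
$$|f|_i^*\lesssim e^{-\lambda t}|f_0|_i+|\nu^{-1}G|_i^*+|r|_i^*\qquad(0\le i\le4).\tag{3.1}$$

We record two variants, which have the same proof. First, the contribution of any summand $G'$ of $G$ can instead be bounded by $Ct|G'|_i^*$. Second, these estimates hold for nonnegative subsolutions of (2.5), even with $\nu$ replaced by $\nu/2$.

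The first variant solves the problem with $G=Kf+g$ by contraction on time intervals of fixed length. This gives existence and uniqueness in each norm $|\cdot|_i$.

*Step 2: smoothing.* Put $M=|f|_4^*$. By Step 1, $f=f^d+\phi+\mathcal Ez'$, where
$$|f^d|_4\lesssim d,\qquad\phi=\int_0^{t\wedge t_b}e^{-\nu\tau}Kf(t-\tau,x-\tau v,v)\,d\tau,\qquad|z'|^*\lesssim|z[\phi]|^*.$$
Let $a(v)$ have norm at most $1$ in $L^1\cap L^2$. By (2.1),
$$\int|a\phi|\,dv\lesssim\int_0^te^{-\lambda\tau}\int|a(v)|\,\|f(t-\tau,x-\tau v,\cdot)\|_{L^2}\,dv\,d\tau .$$
The inner integral is at most $C|f(t-\tau)|_4$. By the substitution $y=x-\tau v$, it is also at most $(1+\tau^{-3/2})\mathcal N(f(t-\tau))$. Splitting at $\tau=\epsilon$, we get
$$\int|a\phi|\,dv\lesssim Y:=\epsilon M+C_\epsilon\,e_\lambda*\mathcal N(f),\qquad\text{and } Y^*=Y.$$

Take $a$ proportional to $K(v,\cdot)$, and then to $\sqrt\mu\,\sigma_+$. This yields $|Kf|_0\lesssim d+Y$, so $|f|_0^*\lesssim d+Y$ by (3.1). By (3.1) and (2.1), $|f|^*_{i+1}\lesssim d+|f|_i^*$ for $i\le3$. Hence $M\lesssim d+Y$. Choose $\epsilon$ small and absorb $\epsilon M$. ∎

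## 4. The whole space

Let $S(t)$ be the semigroup with symbol $\hat S(t,k)$, and put
$$\mathcal Sg(t)=\int_0^tS(t-\tau)g(\tau)\,d\tau,\qquad[u]_j=\sup_v\langle v\rangle^3\|\Delta_ju(\cdot,v)\|_{L^2}.$$

**Lemma 6.** Let $u$ be the mild solution of $(D+L)u=g$ in $\mathbb R^3$ with $u(0)=u_0$. Suppose that $u_0$ and $\nu^{-1}g$ are bounded in $|\cdot|_3$ and in some norm $\|\cdot\|_s$, locally uniformly in time. If $[\nu^{-1}g(t)]_j\le G_j(t)$, then
$$[u(t)]_j\lesssim e^{-c4^jt}[u_0]_j+G_j^*(t)+\int_0^t\big(\beta_je^{-c4^j(t-\tau)}+e^{-c(t-\tau)}\big)G_j(\tau)\,d\tau.\tag{4.1}$$
Here $\beta_j=1$ in general, and $\beta_j=2^j$ if $Pg=0$.

*Proof.* Picard iteration converges in both norms. So $\Delta_ju$ is the $L^2_{x,v}$ solution with data $\Delta_ju_0$ and $\Delta_jg$. Since $\nu\langle v\rangle^{-3}\in L^2$, (2.3) bounds $y_j=\|\Delta_ju\|_{L^2_{x,v}}$ by the right side of (4.1). Taking $c\le\lambda$, the same bound holds for $y_j^*$.

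We recover the velocity weight by Ukai's iteration. By (2.1), $\sup_v\|\Delta_jKu(\cdot,v)\|_{L^2}\lesssim y_j$. Insert this into the mild formula, and then use (2.1) three more times. This gives $[u]_j\lesssim e^{-\lambda t}[u_0]_j+G_j^*+y_j^*$. ∎

Put
$$\kappa(t)=(1+t)^{-3/2}.$$
Suppose $\phi(x,v)$ is supported in an $x$-ball of radius $\Lambda+2$. Then $[\phi]_j\lesssim2^{3j/2}|\phi|_3$ and $\|\Delta_j\phi\|_{L^2}\lesssim2^{3j/2}\|\phi\|_{L^2}$. Also $\sum_{j\le0}2^{3j}e^{-c4^jt}\lesssim\kappa(t)$. Hence Bernstein's inequality, (2.3) and (4.1) give
$$\mathcal N(S(t)\phi)\lesssim\kappa(t)\|\phi\|_{L^2},\qquad\|\langle v\rangle S(t)\phi\|_{L^2(B\times\mathbb R^3)}\lesssim\kappa(t)|\phi|_3\tag{4.2}$$
for every ball $B$ of radius $\Lambda+2$. The constants do not depend on the centres of the two balls.

## 5. A kinetic Hardy inequality

For $i=1,2$, fix a smooth function $\chi_i$ of $x-X(t)$, with values in $[0,1]$. It vanishes for $|x-X(t)|\le\Lambda+i-1$ and equals $1$ for $|x-X(t)|\ge\Lambda+i$. Then $|D\chi_i|\lesssim\langle v\rangle$ and $\chi_1\chi_2=\chi_2$. Set
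$$\mathcal D_\eta=\{(t,x):\xi>2\eta,\ |x-X(t)|<\Lambda+1\}.$$

**Lemma 7.** Let $0<\eta\le1/(4\Lambda)$ and $\delta\le\eta/2$. For $h\in L^2(\mathcal D\times\mathbb R^3)$,
$$\|h\|_{L^2(\mathcal D_\eta\times\mathbb R^3)}\le C_\eta\mathcal R,\qquad\mathcal R:=\|(I-P)h\|_{L^2(\mathcal D\times\mathbb R^3)}+\|\langle v\rangle^{-1}Dh\|_{L^2(\mathcal D\times\mathbb R^3)}.$$

No boundary condition is assumed. Step 1 of the proof combines Guo's macroscopic equations [21] with Nečas' inequality in space-time, in the spirit of the kinetic Poincaré inequalities of [22].

*Proof. Step 1: a local estimate.* Let $U=(-1,1)\times V$, where $V$ is a bounded connected Lipschitz domain. Define $\mathcal R_U$ like $\mathcal R$, with $U$ in place of $\mathcal D$. Let $\Pi$ be the finite-dimensional space of $\ker L$-valued polynomials in $(t,x)$ of degree at most $2$. We claim that
$$\|h-\mathfrak p\|_{L^2(U\times\mathbb R^3)}\le C_V\mathcal R_U\quad\text{for some }\mathfrak p\in\Pi\text{ with }D\mathfrak p=0.\tag{5.1}$$

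Write $Ph=(\mathfrak a+\mathfrak b\cdot v+\mathfrak c|v|^2)\sqrt\mu$. Take velocity moments of $DPh=Dh-D(I-P)h$. This shows that
$$\partial_t\mathfrak a,\qquad\partial_t\mathfrak b_i+\partial_i\mathfrak a,\qquad\partial_i\mathfrak b_j+\partial_j\mathfrak b_i+2\delta_{ij}\partial_t\mathfrak c,\qquad\partial_i\mathfrak c\tag{5.2}$$
are $O(\mathcal R_U)$ in $H^{-1}(U)$.

Second spatial derivatives of $\mathfrak b$ are combinations of spatial derivatives of its symmetric gradient. By the last two expressions in (5.2), they are $O(\mathcal R_U)$ in $H^{-2}$. By the first two, so is $\partial_t^2\mathfrak b$. Thus all third derivatives of $\mathfrak b$ are $O(\mathcal R_U)$ in $H^{-3}$. Returning to (5.2), the same holds for $\mathfrak a$ and $\mathfrak c$.

Nečas' inequality [23] states that $\|u\|_{H^l}\lesssim\|u\|_{H^{l-1}}+\|\nabla u\|_{H^{l-1}}$ on bounded Lipschitz domains, for all integers $l$. Three applications and a compactness argument give
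$$\inf_{\deg P_2\le2}\|u-P_2\|_{L^2(U)}\lesssim\|\nabla_{t,x}^3u\|_{H^{-3}(U)} .$$
So $Ph$ is within $C\mathcal R_U$ of some $\mathfrak p'\in\Pi$.

The expressions (5.2) for $\mathfrak p'$ are then $O(\mathcal R_U)$ in $H^{-1}$, and they all vanish exactly when $D\mathfrak p'=0$. Since $\Pi$ has finite dimension, $\mathfrak p'$ is within $C\mathcal R_U$ of $\Pi\cap\ker D$. This proves (5.1).

*Step 2: uniformity in time.* Consider the class of functions on $\mathbb R^3$ that satisfy (H1) with $X=0$. By Arzelà–Ascoli it contains a finite $\eta/2$-net $\{\xi_i\}$ for the supremum norm. Put $V_i=\{\xi_i>\eta,\ |x|<\Lambda+2\}$.

The function $\xi_i$ has no critical value in $[0,2\eta]$. Its gradient flow therefore shows that $\{\xi_i>\eta\}$ is homeomorphic to $\{\xi_i>0\}$. Hence $V_i$ is a connected Lipschitz domain.

For $n\in\mathbb Z$, choose $\xi_i$ within $\eta/2$ of $\xi(n,X(n)+\cdot)$, and set $U_n=(n-1,n+1)\times(X(n)+V_i)$. Since $\delta\le\eta/2$,
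$$\mathcal D_\eta\cap\{|t-n|<1\}\subset U_n\subset\mathcal D .$$
Step 1 gives polynomials $\mathfrak p_n$ satisfying (5.1) on $U_n$, with one constant $C_\eta$ for all $n$.

*Step 3: extension into the body.* Take a smooth partition of unity $\zeta(t-n)$, with $\zeta$ supported in $(-1,1)$. Set $\mathfrak p=\sum_n\zeta(t-n)\mathfrak p_n$. Then $\|h-\mathfrak p\|_{L^2(\mathcal D_\eta\times\mathbb R^3)}\le C_\eta\mathcal R$.

For $n<t<n+1$ we have $D\mathfrak p=\zeta'(t-n)(\mathfrak p_n-\mathfrak p_{n+1})$. Both $U_n$ and $U_{n+1}$ contain
$$(n,n+1)\times\{\Lambda+\tfrac12<|x-X(n)|<\Lambda+1\}.$$
On this set, $\mathfrak p_n-\mathfrak p_{n+1}$ is controlled by (5.1). Equivalence of norms on $\Pi$ and summation over $n$ give $\|(1-\chi_1)D\mathfrak p\|_{L^2}\le C_\eta\mathcal R$.

Now let $\tilde h=\chi_1h+(1-\chi_1)\mathfrak p\in L^2(\mathbb R^7)$. It satisfies
$$(I-P)\tilde h=\chi_1(I-P)h,\qquad D\tilde h=\chi_1Dh+(D\chi_1)(h-\mathfrak p)+(1-\chi_1)D\mathfrak p.$$
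Therefore $\|(I-P)\tilde h\|_{L^2}+\|\langle v\rangle^{-1}D\tilde h\|_{L^2}\le C_\eta\mathcal R$.

*Step 4: Fourier transform.* By compactness and homogeneity,
$$|(\tau,k)|\,\|\phi\|_{L^2_v}\lesssim\|\langle v\rangle^{-1}(\tau+v\cdot k)\phi\|_{L^2_v}\qquad(\phi\in\ker L).$$
Let $\mathcal F$ be the Fourier transform in $(t,x)$. Then
$$\|P\mathcal F\tilde h\|_{L^2_v}\lesssim\|(I-P)\mathcal F\tilde h\|_{L^2_v}+|k|^{-1}\|\langle v\rangle^{-1}\mathcal FD\tilde h\|_{L^2_v}.$$
So $\Delta_0P\tilde h$ and $\nabla_x(I-\Delta_0)P\tilde h$ are bounded by $C_\eta\mathcal R$ in $L^2$.

At each time, apply the three-dimensional Hardy inequality centred at $X(t)$ to $(I-\Delta_0)P\tilde h$. This gives $\|\tilde h\|_{L^2(\mathcal D_\eta\times\mathbb R^3)}\le C_\eta\mathcal R$. Since $h-\tilde h=(1-\chi_1)(h-\mathfrak p)$, the lemma follows. ∎

## 6. Response to a wall source

**Proposition 8.** Let $\delta$ be small and $0\le a\le3/2$. Suppose $(D+L)f=0$, $f(0)=0$, and the wall source satisfies $|r(t)|_4\le(1+t)^{-a}$. Then $|f(t)|_4\lesssim(1+t)^{-a}$.

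*Proof.* Put $M=|f|_4^*$ and $\rho=|r|_4^*$. Let $\ell(t)$ be the $L^2_{x,v}$ norm of $f(t)$ on the time slice of $\mathcal D_\eta$. We will choose small parameters $\eta,\alpha,\epsilon$ in that order. Until the final step, implicit constants do not depend on them.

*Step 1: reduction to $\ell$.* Set $g_1=(D\chi_1)f$, so that $|g_1|_3\lesssim M$. Uniqueness in the whole space gives $\chi_1f=\mathcal Sg_1$.

Splitting off the sets $\{\xi\le2\eta\}$ and $\{\langle v\rangle>1/\eta\}$ gives
$$\|(1-\chi_1)f\|_{L^2}+\|g_1\|_{L^2}\lesssim\sqrt\eta\,M+\eta^{-1}\ell .$$
By (4.2), $\mathcal N(f)\lesssim\|(1-\chi_1)f\|_{L^2}+\kappa*\|g_1\|_{L^2}$. Since $e_\lambda+e_\lambda*\kappa\lesssim\kappa$, Lemma 5 yields
$$M\lesssim\rho+\kappa*(\sqrt\eta\,M+\eta^{-1}\ell).\tag{6.1}$$

*Step 2: a localized energy estimate.* Fix $T>0$ and let $\psi(t)=e^{-\epsilon(T-t)}$. The function $\psi f$ has the source $\epsilon\psi f$, which is not localized in space. We correct it in the far field. Define
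$$\mathcal C=\mathcal S(\psi g_1)-\psi\mathcal Sg_1,\qquad h=\psi f+\chi_2\mathcal C .$$
Then $(D+L)\mathcal C=-\epsilon\psi\chi_1f$, and so
$$(D+L)h=H:=\epsilon(1-\chi_2)\psi f+(D\chi_2)\mathcal C .$$
The source $H$ is supported in the ball $B_t=\{|x-X(t)|\le\Lambda+2\}$. Moreover $h(0)=0$, and $h=\psi f$ on the wall and on $\mathcal D_\eta$. By Lemma 6, $\langle v\rangle h(t)\in L^2$, locally uniformly in $t$.

Put $\kappa_\epsilon(t)=(1-e^{-\epsilon t})\kappa(t)$ and $W=\kappa_\epsilon*M$. Note that $\|\kappa_\epsilon\|_{L^1}\to0$ as $\epsilon\to0$. Since
$$\mathcal C(t)=-\psi(t)\int_0^t(1-e^{-\epsilon(t-\tau)})S(t-\tau)g_1(\tau)\,d\tau,$$
(4.2) gives $\|\langle v\rangle\mathcal C\|_{L^2(B_t\times\mathbb R^3)}\lesssim\psi W$. Therefore
$$\|H\|_{L^2}\lesssim\psi(\epsilon M+W),\qquad\|h\|_{L^2(B_t\times\mathbb R^3)}\lesssim\psi(M+W).$$

Assume $\delta+\epsilon\le\alpha^2\le1$. Apply Green's formula to $h^2$, and use the coercivity of $L$, (2.6) and Young's inequality. We obtain
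$$\sup_{t\le T}\|h\|_{L^2}^2+\int_0^T\big(\|(I-P)h\|_{L^2}^2+\|H\|_{L^2}^2\big)dt\lesssim\int_0^T\psi^2\big(\alpha^2M^2+\alpha^{-2}(\rho^2+W^2)\big)dt.\tag{6.2}$$

Extend $h$ by zero to $t<0$, and apply Lemma 7 to $\min\{1,(T-t)_+\}\,h$. Here
$$\|\langle v\rangle^{-1}Dh\|_{L^2}\lesssim\|H\|_{L^2}+\|(I-P)h\|_{L^2}.$$
The derivative of the cutoff, and the part of the norm lost on $[T-1,T]$, are controlled by $\sup_{t\le T}\|h\|_{L^2}$. So $\int_0^T\psi^2\ell^2\,dt$ is at most $C_\eta$ times the right side of (6.2).

For a function $y\ge0$ define
$$\mathcal Ay(T)=\Big(\int_0^Te^{-2\epsilon(T-t)}y(t)^2\,dt\Big)^{1/2}.$$
Minkowski's inequality gives $\mathcal A(y_1*y_2)\le y_1*\mathcal Ay_2$. We have therefore shown
$$\mathcal A\ell\le C_\eta\big(\alpha\,\mathcal AM+\alpha^{-1}\mathcal A\rho+\alpha^{-1}\kappa_\epsilon*\mathcal AM\big).\tag{6.3}$$

*Step 3: a renewal inequality.* Apply $\mathcal A$ to (6.1) and insert (6.3). This gives
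$$\mathcal AM\le C_{\eta,\alpha}(\mathcal A\rho+\kappa*\mathcal A\rho)+J*\mathcal AM,$$
$$J=(C\sqrt\eta+C_\eta\alpha)\kappa+C_\eta\alpha^{-1}\kappa*\kappa_\epsilon .$$
Choose $\eta$, then $\alpha$, then $\epsilon\le\alpha^2/2$, so that $\|J\|_{L^1}\le1/2$. Finally require $\delta\le\min(\eta,\alpha^2)/2$.

With these choices fixed, $J\lesssim\kappa$. In an $n$-fold convolution at time $t$, one of the $n$ variables is at least $t/n$. Thus
$$J^{*n}(t)\le n2^{1-n}\sup_{\tau\ge t/n}J(\tau)\lesssim n^{5/2}2^{-n}\kappa(t).$$
Since $\mathcal AM$ is locally bounded, iteration gives $\mathcal AM\lesssim\mathcal A\rho+\kappa*\mathcal A\rho$.

For $0\le a\le3/2$, the right side is $O((1+t)^{-a})$. Finally $M(t+\tau)\ge e^{-\lambda\tau}M(t)$, so $M(t)\lesssim\mathcal AM(t+1)$. ∎

The use of a commutator with a slowly varying weight to turn an $L^2$ bound into polynomial decay is related to Jaffard's proof of Wiener's lemma for matrices [24].

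## 7. The endpoint estimate outside the body

Let $-3/2\le s_0\le1/2$ and $s_1=\max(s_0,1/4)$. Let either $1/2<s_2<3/2$, or $s_0=s_2=1/2$. Put $\omega_s(t)=(1+t)^{-(s-s_0)/2}$.

**Proposition 9.** Let $\delta$ be small. Let $f$ solve $(D+L)f=g$ with data $f_0,r$, where $Pg=0$. Assume that
$$|f_0|_4+\|f_0\|_{s_0}\le E,\qquad|r|_4+|\nu^{-1}g|_4\le E\omega_{s_2},\qquad\|\nu^{-1}g\|_{s_i-1}\le E\omega_{s_i}\quad(i=1,2).$$
Then, with $C=C(s_2)$,
$$|f|_4\le CE\omega_{s_2},\qquad\|f\|_s\le CE\omega_s\quad\text{for }\max(s_0,-\tfrac12)\le s\le s_2.\tag{7.1}$$

*Proof.* Take $E=1$. For $j\le0$ and $a\ge0$ we use
$$2^{ja}e^{-c4^jt}\lesssim(1+t)^{-a/2},\qquad2^{ja}\int_0^te^{-c4^j\tau}d\tau\lesssim(1+t)^{(1-a/2)_+}.\tag{7.2}$$
The case $a=2$ of the second inequality is the endpoint mechanism of [11, 12].

*Step 1: the whole-space part.* Extend $f_0$ and $g$ by zero, and let $u$ be the whole-space solution with these data. For $s_1\le s'\le s_2$, interpolation gives
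$$G_j:=\min_{i=1,2}2^{j(1-s_i)}\omega_{s_i}\le2^{j(1-s')}\omega_{s'} .$$
Multiply (4.1), with $\beta_j=2^j$, by $2^{js}$, and let $\bar s=\max(s,s_1)$.

The initial term is $O(\omega_s)$ by (7.2). Since $s+1-\bar s\ge0$, we have $2^{js}G_j\le\omega_s$. This handles $G_j^*$ and the convolution with $e^{-ct}$.

In the remaining integral, use $s'=\bar s$ on $[t/2,t]$. This gives
$$C\omega_{\bar s}(t)\,2^{j(s+2-\bar s)}\int_0^te^{-c4^j\tau}d\tau\lesssim(1+t)^{(\bar s-s)/2}\omega_{\bar s}(t)=\omega_s(t).$$
On $[0,t/2]$ use $s'=s_1$. Since $s_1-s_0\le7/4<2$, this gives
$$2^{j(s+2-s_1)}e^{-c4^jt/2}\int_0^t\omega_{s_1}\lesssim(1+t)^{-\frac{s+2-s_1}2+1-\frac{s_1-s_0}2}=\omega_s(t).$$

Hence $\|u\|_s\lesssim\omega_s$. Since $s_2<3/2$, Bernstein's inequality gives $\mathcal N(u)\lesssim\|u\|_{s_2}$. Lemma 5 then gives $|u|_4\lesssim\omega_{s_2}$.

*Step 2: the wall correction.* In the gas, $f^1=f-u$ solves $(D+L)f^1=0$ with zero initial value. Its wall source is $r+mz[u]-u$, which is $O(\omega_{s_2})$ in $|\cdot|_4$. Since $(s_2-s_0)/2\le3/2$, Proposition 8 gives $|f^1|_4\lesssim\omega_{s_2}$. This proves the first bound in (7.1).

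The function $f-u-\chi_1f^1$ is supported in a ball of radius $\Lambda+1$ and is $O(\omega_{s_2})$ in $|\cdot|_4$. It is therefore $O(\omega_s)$ in $\|\cdot\|_s$.

It remains to treat $\chi_1f^1=\mathcal S((D\chi_1)f^1)$. Use (4.1) with $\beta_j=1$ and $G_j=C2^{3j/2}\omega_{s_2}$. Again $2^{js}G_j\lesssim\omega_s$, so only the integral containing $e^{-c4^j(t-\tau)}$ needs attention.

By (7.2), the interval $[t/2,t]$ contributes at most $C(1+t)^{(1/2-s)_+/2}\omega_{s_2}\le C\omega_s$. The interval $[0,t/2]$ contributes at most
$$C(1+t)^{-(s+3/2)/2}\int_0^t\omega_{s_2}.$$
This is $O(\omega_s)$ because $\int_0^t\omega_{s_2}\lesssim(1+t)^{(s_0+3/2)/2}$. For $s_2>1/2$, that bound follows from the integrability of $(1+\tau)^{-(s_2+3/2)/2}$. For $s_0=s_2=1/2$ it is immediate. ∎

## 8. Proofs of Theorems 1 and 2

### Global solutions

Let $\mathcal Y$ be the Banach space with norm $\sup_{t\ge0}\|f(t)\|_{\mathcal X}$. Let $\mathcal Tg$ be the solution of $(D+L)f=g$ with zero initial value and zero wall source. Proposition 9 with $s_0=s_2=1/2$ and Lemma 4 give
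$$\|\mathcal T\Gamma(f,h)\|_{\mathcal Y}\lesssim\|f\|_{\mathcal Y}\|h\|_{\mathcal Y}.$$
By (2.4) and Proposition 9, the linear solution with data $f_0,r_w$ has norm at most $C(\|f_0\|_{\mathcal X}+\delta)$ in $\mathcal Y$.

For small data, the contraction principle gives a solution of (1.1) with
$$\|f\|_{\mathcal Y}\le C(\|f_0\|_{\mathcal X}+\delta).\tag{8.1}$$
It is unique in a ball of fixed small radius $\varepsilon_0$. The hypotheses are invariant under time translation, so this holds from any initial time with the same constants.

### Nonnegativity

Suppose $F(0)\ge0$. Put $\varphi=\max(-F,0)/\sqrt\mu$, so that $0\le\varphi\le|f|$.

Along characteristics, $DF+\nu_FF=Q^+(F,F)$, where $\nu_F$ is the collision frequency of $F$. We have $|\nu_F-\nu|\lesssim|f|_4\nu$, so $\nu_F\ge\nu/2$ for small $\varepsilon_0$. Also
$$Q^+(F,F)\ge-2\sqrt\mu\,\Gamma^+(\sqrt\mu+|f|,\varphi),$$
and $\varphi\le mz[\varphi]$ on the incoming part of the wall.

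Thus $\varphi$ is a subsolution of (2.5) with damping $\nu/2$, zero data, and $G=2\Gamma^+(\sqrt\mu,\varphi)+2\Gamma^+(|f|,\varphi)$. The variants of (3.1) give
$$|\varphi|_4^*(t)\le C(t+\varepsilon_0)|\varphi|_4^*(t).$$
Hence $\varphi=0$ on a time interval of fixed length, and by iteration for all $t$.

### Decay of differences

Let $f,\tilde f\in\mathcal Y$ be two solutions. Their difference $h$ solves the linear equation
$$h=h_{\rm lin}+\mathcal T\Gamma(f+\tilde f,h),\tag{8.2}$$
where $h_{\rm lin}$ is the homogeneous linear solution with initial value $h(0)$. Suppose $E=|h(0)|_4+\|h(0)\|_{s_0}<\infty$. Consider the space with norm
$$\sup_{t\ge0}\Big(\omega_{s_1}^{-1}\|h\|_{s_1}+\omega_{s_2}^{-1}\big(\|h\|_{s_2}+|h|_4\big)\Big).$$
It embeds in $\mathcal Y$, because $s_0\le s_1\le1/2$.

Assume that $\|f\|_{\mathcal Y}+\|\tilde f\|_{\mathcal Y}$ is small, depending only on $s_2$. By Proposition 9 and Lemma 4, the right side of (8.2) is a contraction both on this weighted space and on $\mathcal Y$. The two fixed points coincide. So $h$ has weighted norm at most $CE$, and Proposition 9 shows that $h$ satisfies (7.1).

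We take $\varepsilon_0$ small enough for this to apply with $s_0=1/2$ and $s_2=1$. Any two solutions of norm at most $\varepsilon_0$ on $[t_0,\infty)$ then satisfy
$$|f(t)-\tilde f(t)|_4\le C(1+t-t_0)^{-1/4}.\tag{8.3}$$

### Proof of Theorem 1

Let $f^n$ be the solution with $f^n(-n)=0$. By (8.3), the sequence converges in $|\cdot|_4$, uniformly on every half-line $[t_0,\infty)$. Passing to the limit in (2.5) gives a solution $f_*$ for $t\in\mathbb R$. The bound (8.1) and nonnegativity pass to the limit.

Letting $t_0\to-\infty$ in (8.3) proves uniqueness. The maps in part (b) preserve both the problem and the norm of $\mathcal X$, so (b) follows from uniqueness. ∎

### Proof of Theorem 2

Only the rates remain to be proved. Put
$$s_0=\tfrac32-\tfrac3p,\qquad s_q=\tfrac32-\tfrac3q,\qquad s_2=\tfrac32-\tfrac3{q_*}.$$
We have $\|h(0)\|_{s_0}\lesssim E_p$. For $p=3$ this is the definition of $E_3$. For $p\le2$ it follows from the Hausdorff–Young inequality and $L^p\cap L^\infty\subset L^2$.

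So for small $\delta_1$, the difference $h=f-f_*$ satisfies (7.1) with $E=CE_p$. This gives the stated bound on $|h|_4$.

Let $s_-=\max(s_0,-1/2)$, so that $s_-<s_q<s_2$. Apply Bernstein's inequality and split the sum at $4^j=(1+t)^{-1}$:
$$\|(I-\Delta_0)h\|_{\mathcal L^q}\lesssim E_p\sum_{j<0}2^{js_q}\min\big(2^{-js_-}\omega_{s_-},\,2^{-js_2}\omega_{s_2}\big)\lesssim E_p\,\omega_{s_q}.$$
The remaining part $\Delta_0h=h-\sum_{j<0}\Delta_jh$ is $O(E_p\omega_{s_2})$ in both $\mathcal L^2$ and $\mathcal L^\infty$, hence in $\mathcal L^q$. ∎

## 9. Proof of Theorem 3

Take $X=0$. By Theorem 1(b), $f=f_*$ is steady, and $\sigma=v\cdot\mathbf n$. Let
$$a_R(v)=R^{-1/2}\|f(\cdot,v)\|_{L^2(R<|x|<2R)}.$$
By (2.7), $a_R\lesssim\delta\langle v\rangle^{-3}$.

Suppose the conclusion fails. Then $a_R\to0$ almost everywhere along some sequence $R\to\infty$. By dominated convergence, $\langle v\rangle a_R$ and $|\Gamma|(a_R,a_R)$ tend to zero in $L^2_v$. Let $\zeta_R$ be a rescaled smooth cutoff equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$.

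*Step 1: the total heat flux vanishes.* Put $\phi_0=\frac12(|v|^2-4)\sqrt\mu$ and $\phi_1=\frac12(|v|^2-5)\sqrt\mu$. The components of $v\phi_1$ are orthogonal to $\ker L$, so $v\phi_1=LA$ for some $A\in L^2_v$.

The mass flux vanishes at the wall. Green's formula therefore gives
$$\int_{\partial\Omega}\!\int f\phi_0\sigma=\int_{\partial\Omega}\!\int f\phi_1\sigma=\int\nabla\zeta_R\cdot\big\langle A,\ \Gamma(f,f)-v\cdot\nabla_xf\big\rangle\,dx .$$
After an integration by parts, the right side is bounded by $C(\||\Gamma|(a_R,a_R)\|_{L^2}+\|\langle v\rangle a_R\|_{L^2})$. So the left side is zero.

*Step 2: the dissipation is small.* Expanding in $\theta_w$ gives $r_w=\pm\delta\phi_0+O(\delta^2)$ in $|\cdot|_4$, and $z[\phi_0]=0$. Thus $f\mp\delta\phi_0$ satisfies the wall condition with a source of size $O(\delta^2)$. By Step 1, the evenness of $\phi_0$, and (2.6),
$$\int_{\partial\Omega}\!\int f^2\sigma=\int_{\partial\Omega}\!\int(f\mp\delta\phi_0)^2\sigma\ge-C\delta^3 .$$
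Also $\|\Gamma(f,f)\|_{L^2}\lesssim\|f\|_{\mathcal L^4}^2\lesssim\delta^2$.

Apply Green's formula to $\zeta_Rf^2$. The term containing $\nabla\zeta_R$ is $O(\|\langle v\rangle a_R\|_{L^2}^2)$ and tends to zero. Using $P\Gamma=0$ and then the equation, we obtain
$$\|(I-P)f\|_{L^2}+\|\langle v\rangle^{-1}v\cdot\nabla_xf\|_{L^2}\lesssim\delta^{3/2}.$$

Now apply Lemma 7, with $\eta=1/(4\Lambda)$, to $\zeta(t/T)\zeta_Rf$. Divide by $\sqrt T$, let $T\to\infty$, and then let $R\to\infty$. This gives
$$\|f\|_{L^2(\{\Lambda<|x|<\Lambda+1\}\times\mathbb R^3)}\lesssim\delta^{3/2}.$$

*Step 3: contradiction.* Let $x_0$ be a wall point farthest from the origin. Choose a small wall patch $U$ around $x_0$ and a small velocity ball $V$ around $x_0/|x_0|$. For $(x,v)\in U\times V$, the ray $x+\tau v$, $\tau>0$, leaves the wall transversally, never returns, and crosses the shell $\Lambda<|x|<\Lambda+1$. Integrating along these rays and using Step 2 gives
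$$\|f\|_{L^2(U\times V)}\lesssim\delta^{3/2}.$$

On $U\times V$, however, the wall condition reads
$$f=\sqrt{2\pi}\,z[f](x)\sqrt\mu\pm\delta\phi_0+O(\delta^2).$$
The functions $\sqrt\mu$ and $\phi_0$ are linearly independent on $V$. Hence $\|f\|_{L^2(U\times V)}\ge c\delta$, which is a contradiction for small $\delta$.

The last assertion of the theorem follows from Hölder's inequality. ∎

## References

1. S. Ukai, K. Asano, Steady solutions of the Boltzmann equation for a gas flow past an obstacle. I, *Arch. Ration. Mech. Anal.* 84 (1983), 249–291; II, *Publ. RIMS* 22 (1986), 1035–1062.
2. S. Ukai, T. Yang, H. Zhao, Stationary solutions to the exterior problems for the Boltzmann equation I, *Discrete Contin. Dyn. Syst.* 23 (2009), 495–520; Exterior problem of Boltzmann equation with temperature difference, *Commun. Pure Appl. Anal.* 8 (2009).
3. J. Xia, Exterior problem for the Boltzmann equation with temperature difference: asymptotic stability of steady solutions, *J. Differential Equations* 262 (2017), 3642–3688.
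4. N. Maslova, *Nonlinear Evolution Equations: Kinetic Approach*, World Scientific, 1993.
5. R. Esposito, Y. Guo, R. Marra, Hydrodynamic limit of a kinetic gas flow past an obstacle, *Comm. Math. Phys.* 364 (2018); arXiv:1702.05656.
6. J. Jung, Global diffusive expansion of Boltzmann equation in exterior domain, arXiv:2308.03984.
7. Y. Guo, J. Jung, Diffusive expansion of the Boltzmann equation for the flow past an obstacle, arXiv:2410.22503.
8. R. Duan, Y. Wang, Z. Zhang, The Boltzmann equation with time-periodic boundary temperature, arXiv:1807.07267.
9. R. Duan, Z. Zhang, Solutions to a moving boundary problem on the Boltzmann equation, arXiv:1812.04797.
10. S. Chang, R. Duan, S. Liu, On a free boundary problem of the Boltzmann equation, arXiv:2607.24053.
11. N. Deguchi, Stability analysis of time-periodic solutions to the Navier–Stokes–Fourier system in 3D whole space, arXiv:2601.00034.
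12. M. Yamazaki, The Navier–Stokes equations in the weak-$L^n$ space with time-dependent external force, *Math. Ann.* 317 (2000).
13. R. Duan, J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339.
14. Y. Lei, S. Liu, J. Zhang, H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\mathbb R^3$, arXiv:2607.04618.
15. R. Duan, J. Ni, T. Yang, Time-periodic solutions of the Vlasov–Poisson–Boltzmann system with a general external force in $\mathbb R^3$, arXiv:2608.05637.
16. G. P. Galdi, J. G. Heywood, Y. Shibata, On the global existence and convergence to steady state of Navier–Stokes flow past an obstacle that is started from rest, *Arch. Ration. Mech. Anal.* 138 (1997).
17. R. Glassey, *The Cauchy Problem in Kinetic Theory*, SIAM, 1996.
18. S. Ukai, T. Yang, The Boltzmann equation in the space $L^2\cap L^\infty_\beta$: global and time-periodic solutions, *Anal. Appl.* 4 (2006).
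19. R. Ellis, M. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, *J. Math. Pures Appl.* 54 (1975).
20. I. Vidav, Spectra of perturbed semigroups with applications to transport theory, *J. Math. Anal. Appl.* 30 (1970); Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, *Arch. Ration. Mech. Anal.* 197 (2010).
21. Y. Guo, The Boltzmann equation in the whole space, *Indiana Univ. Math. J.* 53 (2004).
22. D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, Variational methods for the kinetic Fokker–Planck equation, *Anal. PDE* 17 (2024).
23. J. Nečas, Sur les normes équivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivité des formes formellement positives, in *Équations aux dérivées partielles*, Presses Univ. Montréal, 1966.
24. S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990).
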